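# Functors on free groups and free algebras: localization, Ext groups and operadic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl, Pirashvili and Vespa described polynomial functors on free groups as non-linear Mackey functors. We remove the polynomial hypothesis, prove that the description preserves all Ext groups, and obtain the same results for free loops. We determine exactly which set operads have the property that bounding the polynomial degree does not change Ext groups. Finally, when n! is invertible, we identify functors of degree ≤ n on any pointed theory with a unital multiplication with truncated modules over an operad.

## 1. Results

Fix a commutative ring k. A *theory* T is the category of free algebras ⟨m⟩ = ⟨x₁,…,x_m⟩, m ≥ 0, of a variety in which ⟨0⟩ = {e} is a point. Its coproduct is written ∨. We write F(T) for the category of functors T → k-Mod, and Pol_n(T) for those of degree ≤ n. All set operads 𝒫 satisfy 𝒫(0) = {e}, so their free algebras form a theory Free(𝒫).

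A *multiplication* is a binary operation with xe = x = ex. For Free(𝒫) we take it in 𝒫(2). Adjoining left and right division, with the loop axioms, gives a theory T^ℓ. Its algebras are the T-algebras whose left and right translations are all bijective. Thus the theories **mon**, **com**, **mag** of monoids, commutative monoids and unital magmas give the theories **gr**, **ab**, **loop** of groups, abelian groups and loops.

### Previously known results

1. Extending [BDFP], Hartl, Pirashvili and Vespa [HPV] identify Fun(Free(𝒫), Ab) with the category PMack(Ω(𝒫)) of pseudo-Mackey functors. They prove Pol_n(**gr**) ≅ Pol_n(**mon**), and so describe the *polynomial* functors on **gr**. They announce a polynomial analogue for loops.

2. Djament, Pirashvili and Vespa [DPV, Théorème 1] prove that Pol_n(**gr**) ⊂ F(**gr**) preserves Ext groups. Their Remarque 2.10 records the same for monoids, for pointed sets, and rationally for additive categories. It notes failure for additive categories integrally, and calls the property exceptional. It also gives Ext_gr(F,G) ≅ Ext_mon(F,G) *for polynomial G*.

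3. In characteristic zero, Powell [P1, P2] identifies polynomial functors on **gr** with modules over the Lie operad. Kim [K] attaches to every theory an operad of primitives, a PROP and an *adjunction*. He proves that it gives an equivalence for free nilpotent groups in characteristic zero. The additive case is classical. Arone [A] describes polynomial functors from **gr** to a stable ∞-category as comodules over the commutative operad.

### New results

For a functor F from T to an abelian category, let M(m) be its m-th cross-effect at (⟨1⟩,…,⟨1⟩). Consider the following maps.

* s_i: ⟨m+1⟩ → ⟨m⟩ is the order-preserving surjection on generators that identifies x_i and x_{i+1}.
* h: ⟨m⟩ → ⟨m+1⟩ sends x₁ to x₁x₂, and x_i to x_{i+1} for i ≥ 2.
* The *shear* σ_m = s₂h, for m ≥ 2, sends x₁ to x₁x₂ and fixes the other generators.

Let P_i: M(m+1) → M(m) be the restriction of F(s_i). Let H: M(m) → M(m+1) be F(h) followed by projection to the cross-effect. Define σ′_m and H′ using the opposite multiplication. For T = Free(𝒫), the maps P_i, H and H′ are structure maps of the pseudo-Mackey functor M of [HPV].

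**Theorem A.** *Let T be a theory with a multiplication.*

1. *The functor T → T^ℓ is the localization at the shears σ_m and σ′_m. In particular, restriction of functors is fully faithful for every target category.*
2. *An arbitrary functor from T to an abelian category extends to T^ℓ if and only if 1 + P₂H and 1 + P₂H′ are invertible on M(m) for all m ≥ 2. If the multiplication is associative, the first condition suffices.*
3. *Every polynomial functor from T to an abelian category, or to the category of all groups, extends uniquely to T^ℓ, with the same degree.*
4. *The functors* **mon** → **gr** *and* **mag** → **loop** *are also localizations of ∞-categories. Restriction along them preserves Ext^i(F,G) for all i and all functors F, G to k-modules.*

Combined with the first theorem of [HPV], this describes **all** functors on free groups:

$$\mathrm{Fun}(\mathbf{gr},Ab)\simeq\{M\in \mathrm{PMack}(\Omega(\mathcal As)) : 1+P_2H\text{ is invertible on }M(m)\text{ for all }m\ge2\}.$$

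All their Ext groups can be computed in PMack(Ω(𝒜s)).

**Theorem B.** *For a set operad 𝒫 and T = Free(𝒫), the following are equivalent.*

* *(a) For every n, the inclusion Pol_n(T) ⊂ F(T) preserves all Ext groups.*
* *(b) This holds for some n ≥ 1.*
* *(c) For each prime p not invertible in k, no element of 𝒫(p) is fixed by a p-cycle.*

*Moreover, (a) holds for T =* **loop** *over every k.*

For example, (a) holds over every k when the symmetric groups act freely on 𝒫. For commutative unital magmas, it holds exactly when 2 is invertible.

For the last theorem, put

$$\partial_mF=M(m)\Big/\sum_{i=1}^m P_iM(m+1).$$

A k-linear operad 𝓛 defines a category with objects m ≥ 0 and morphisms Cat𝓛(m,l) = ⊕_{f:[m]→[l]} ⊗_{i∈[l]} 𝓛(f⁻¹i), where [m] = {1,…,m}. A *right 𝓛-module* is a contravariant k-linear functor on Cat𝓛. It is *n-truncated* if it vanishes for m > n.

For θ ∈ 𝒫(m) and S ⊂ [m], let θ|_S be obtained by substituting e in the inputs outside S. For m ≥ 1, let Prim𝒫(m) ⊂ k𝒫(m) be the common kernel of the linear maps θ ↦ θ|_S ⊗ θ|_{[m]∖S}, for ∅ ≠ S ≠ [m]. These are the usual primitives of a Hopf operad [LP].

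**Theorem C.** *Let T admit a multiplication, let n ≥ 1, and let n! be invertible in k.*

1. *There is a canonical operad 𝓛 such that F ↦ (∂_mF)_m is an equivalence from Pol_n(T) to n-truncated right 𝓛-modules. There is such an equivalence with values in any k-linear abelian category, and hence also for contravariant functors.*
2. *For T = Free(𝒫) or Free(𝒫)^ℓ, we have 𝓛 = Prim𝒫 in arities 1,…,n.*
3. *For the theories in (2) the hypothesis is sharp: if n! is not invertible, ∂₁ is not exact on Pol_n(T).*

Part (1) covers every variety of groups or loops. For **gr**, the theorem extends Powell's equivalence to characteristic p > n. For **loop**, the operad consists of the primitive non-associative operations studied in [SU].

To my knowledge, Theorems A–C are new apart from the special cases listed above.

## 2. Preliminaries

Let π_i be the idempotent of X₁∨…∨X_m that kills X_i. The cross-effect cr_mF(X₁,…,X_m) is ⋂ ker F(π_i), and F has degree ≤ n if cr_{n+1}F = 0. For abelian targets these commuting idempotents give

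$$F\langle m\rangle=\bigoplus_{S\subset[m]}M_S,\qquad M_S\cong M(|S|),$$

where F(π_i) is zero on M_S for i ∈ S and is the identity otherwise. Write U_r = k[T(⟨r⟩,−)] = U₁^{⊗r} for the standard projectives of F(T).

A functor of several variables is *multireduced* if it vanishes whenever one argument is ⟨0⟩. Restriction Δ* to the diagonal, from multireduced functors of n+1 variables to F(T), is left adjoint to cr_{n+1}. Both functors are exact, and the counit is induced by the fold map.

For i ≥ 1, let γ_iF(X) be the image of cr_iF(X,…,X) → F(X), and put γ₀F = F. This is a decreasing filtration. The functor q_nF = F/γ_{n+1}F is left adjoint to the inclusion of Pol_n(T). Hence the q_nU_r are projective generators of Pol_n(T).

Following Johnson and McCarthy [JM], the comonad ⊥ = Δ*cr_{n+1} gives a complex

$$C(F)=(\cdots\to\bot^2F\to\bot F\to F),\qquad H_0C(F)=q_nF.$$

It is built from coproducts and zero maps alone. It therefore commutes with direct sums, extension of scalars, and restriction along morphisms of theories. We use two standard consequences of the adjunction.

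**(F1)** The complexes cr_{n+1}C(F) and C(Δ*B), for B multireduced, have extra degeneracies and are contractible. In particular, every H_jC(F) lies in Pol_n(T), and q_nΔ*B = 0.

**(F2)** For G ∈ Pol_n(T), we have Ext^i(Δ*B,G) = Ext^i(B,cr_{n+1}G) = 0 for all i. This is Pirashvili's vanishing lemma. Hence F → C(F) induces an isomorphism RHom(C(F),G) ≅ RHom(F,G).

## 3. Proof of Theorem A

### Part (1)

Let W consist of the arrows isomorphic to a shear, and put T′ = T[W⁻¹]. By the exponential law, T′×T′ is the localization of T×T at the arrows (w,id) and (id,w).

The class W is stable under X∨− and −∨X, so ∨ descends to T′. Restriction along a localization is fully faithful. Hence the unit, counit and triangle identities of the adjunction between ∨ and the diagonal also descend. The same holds for the adjunction defining the initial object. Thus T′ has finite coproducts, and T → T′ preserves them.

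Consequently, product-preserving presheaves on T′ are the product-preserving presheaves on T that invert W. These are the T-algebras on which (a,b) ↦ (ab,b) and (a,b) ↦ (ba,b) are bijective, that is, the T^ℓ-algebras. Homomorphisms between them automatically preserve division. By Yoneda, T′(−,⟨m⟩) is the free such algebra on m generators. So T′ → T^ℓ is an isomorphism.

A monoid with bijective right translations is a group. In the associative case, the same proof therefore works using only the σ_m.

### Part (2)

We determine when F(σ_m) is invertible. Since σ_m commutes with π_j for j ≥ 3, it preserves, for each S ⊂ {3,…,m}, the summand

$$(M_S\oplus M_{S\cup\{2\}})\oplus M_{S\cup\{1,2\}}\oplus M_{S\cup\{1\}}.$$

We have σ_mπ₁ = π₁ and π₂σ_m = π₂. So the matrix of F(σ_m) on these three blocks is triangular, with diagonal (1,d,1).

To compute d, we may discard unused variables and assume S = {3,…,m}. On M(m), the map F(h) is killed by F(π_j) for j ≥ 3, and by F(π₁π₂). Thus on M(m),

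$$H=(1-F\pi_1)(1-F\pi_2)F(h),\qquad F(h)=F(\pi_2h)+F(\pi_1h)+H.$$

Apply F(s₂). We have s₂π₂h = id. The map s₂π₁h = π₁σ_m contributes nothing to the component in M(m). Hence d = 1 + P₂H. The same computation applies to σ′_m, and (2) follows from (1).

### Part (3)

For i ≥ 2 we have hs_i = s_{i+1}h, and s_{i+1} commutes with π₁ and π₂. So HP_i = P_{i+1}H. By induction,

$$(P_2H)^j=P_2P_3\cdots P_{j+1}H^j.$$

On M(m), this factors through M(m+j). If F is polynomial, P₂H is therefore nilpotent, and so is P₂H′. Part (2) settles the case of abelian targets.

Now let F be group-valued of degree ≤ n. The γ_iF are normal subfunctors, F/γ₁F is constant, and γ_{n+1}F is trivial. The commutator of elements of cr₁F(X₀) and cr_iF(X₁,…,X_i) lies in cr_{i+1}F(X₀,…,X_i). Hence γ_iF/γ_{i+1}F is abelian for i ≥ 1.

Cross-effects clearly preserve injections. They also preserve surjections: given any lift f of an element of a cross-effect, replace it successively by f·F(π_i)(f)⁻¹. So these abelian layers are polynomial, and they invert W. By the five lemma for groups, F inverts W.

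In both cases the extension has the same cross-effects as F.

### Part (4)

Let T′ now be the ∞-categorical localization at W. The adjunction argument of part (1) applies unchanged.

We use the rigidification theorem of Badzioch and Bergner [Lu, §5.5.9]: product-preserving presheaves of spaces on T are modelled by simplicial T-algebras, with weak equivalences and fibrations detected on underlying simplicial sets. Call a simplicial algebra A *local* if both shears A×A → A×A are weak equivalences.

By Yoneda, T′(−,⟨m⟩) is the reflection of the free T-algebra ⟨m⟩ into local algebras. It suffices to show that this reflection is the discrete free T^ℓ-algebra.

**Monoids.** Here local means grouplike, and the reflection is ΩB. The classifying space of a free monoid is a wedge of circles [McD]. Its reflection is therefore the free group.

**Magmas.** (For related work on simplicial loops, see [Kl].) Let N be the free loop on a finite set X, and put N° = N∖{e}. Form a cofibrant simplicial unital magma R by freely attaching

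* a vertex [a] for each a ∈ N°;
* an edge from [a][b] to [ab] for each a,b ∈ N°, where [e] = e.

Since N is local, the following two claims suffice.

*Claim 1. The evident map R → N is a weak equivalence.*

Put Y₋₁ = N. Obtain Y₀ by attaching an interval by its endpoint at ab, for each a,b ∈ N°. Define inductively

$$D_i=(Y_{i-1}\times Y_{i-1})\cup(Y_i\vee Y_i)\subset Y_i\times Y_i,\qquad Y_{i+1}=Y_i\sqcup_{D_i}(Y_i\times Y_i).$$

Here ∨ is the wedge at e, and the pushout uses a partial multiplication D_i → Y_i. This is the fold map on the wedge. For i = 0 it sends (a,b) ∈ N°×N° to the free end of its interval. For i > 0 it is the tautological map on Y_{i−1}×Y_{i−1}. Each step freely adjoins the missing products, so R = ⋃Y_i by the universal property.

Suppose Y_{i−1} ⊂ Y_i is a weak equivalence, as it is for i = 0. Then so are Y_{i−1}² ⊂ Y_i² and Y_{i−1}² ⊂ D_i, the latter being a pushout of the inclusion of wedges. Hence D_i ⊂ Y_i² is a trivial cofibration, and so is its pushout Y_i ⊂ Y_{i+1}. The section N ⊂ R is therefore a weak equivalence.

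*Claim 2. For every fibrant local A, the map Map(R,A) → A^X is a weak equivalence.*

Recall Bates's construction of N [Ba]. Start with X ⊔ {e} and the partial multiplication table containing only the unit laws. Choose an equation ab = z, az = b or za = b that has no solution z in the table. Adjoin a new element z, its unit laws, and this one entry. Repeat, so that every equation is eventually solved.

No equation ever acquires two solutions, so the union is a loop. It is free because a map to any loop extends uniquely at each step.

This filters R by subalgebras R_i. The first is the free magma on X, and each step adds one vertex [z] and one edge. A fibre of the Kan fibration Map(R_{i+1},A) → Map(R_i,A) is a homotopy fibre of the identity, a left translation, or a right translation of A.

Translations are weak equivalences, because the shears are weak equivalences over A. So all these fibrations are trivial. Passing to the limit proves the claim.

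Finally, take functors with values in the derived ∞-category D(k). Restriction Fun(T^ℓ,D(k)) → Fun(T,D(k)) is fully faithful. Mapping spectra in these categories compute Ext groups in the ordinary functor categories (see, for instance, [A]). ∎

## 4. Proof of Theorem B

**Lemma 1.** *For any theory T, the inclusion Pol_n(T) ⊂ F(T) preserves all Ext groups if and only if H_jC(U_r) = 0 for all j > 0 and all r.*

*Proof.* Suppose this homology vanishes. By (F2), Ext^i_{F(T)}(q_nU_r,G) = 0 for i > 0 and G ∈ Pol_n(T). Resolutions by sums of the q_nU_r then compute Ext in both categories.

Conversely, suppose Ext is preserved. For G ∈ Pol_n(T), both U_r → C(U_r) and U_r → q_nU_r induce isomorphisms on RHom(−,G). Hence RHom(τ_{≥1}C(U_r),G) = 0. If τ_{≥1}C(U_r) had a lowest nonzero homology functor, (F1) would allow us to take it as G. Projection onto that homology would give a nonzero class, a contradiction. ∎

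Let Γ be the theory of pointed sets, and let V ∈ F(Γ) be the reduced linearization, V⟨r⟩ = k^r. For T = Free(𝒫), restriction along Γ → T gives

$$U_1|_\Gamma\cong\bigoplus_{m\ge0}k\mathcal P(m)\otimes_{\Sigma_m}V^{\otimes m}\cong\bigoplus_{m\ge0}\ \bigoplus_{\theta\in\mathcal P(m)/\Sigma_m}(V^{\otimes m})_{\mathrm{Stab}\,\theta}.\tag{1}$$

Indeed, send θ⊗v_{i₁}⊗…⊗v_{i_m} to the multilinear expansion of θ(x_{i₁}−e,…,x_{i_m}−e). This is natural for pointed maps. It is unitriangular for the filtration by word length, and hence bijective.

The next lemma is a form of the non-vanishing of the stable derived functors of prime-power symmetric powers [DP]. We prove it by the method of Franjou, Lannes and Schwartz [FLS]. Write S^d and Λ^d for the symmetric and exterior powers of V.

**Lemma 2.** *For k = 𝔽_p and every s ≥ 0, some Ext^i_{F(Γ)}(S^{p^s},V) is nonzero.*

*Proof.* Write E^i(F) = Ext^i(F,V). By (F2), E^i(S^a⊗Λ^b) = 0 for a,b > 0. The exact Koszul complex therefore gives

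$$E^i(\Lambda^d)\cong E^{i+d-1}(S^d)\qquad(i\in\mathbb Z,\ d\ge1).\tag{2}$$

The lemma is clear for s = 0. Suppose it holds for q = p^s, but that all E^i(S^{pq}) vanish. By (2), all E^i then vanish on every term of the de Rham complex

$$S^{pq}\to S^{pq-1}\otimes\Lambda^1\to\cdots\to\Lambda^{pq}.$$

By Cartier's theorem, its j-th cohomology is naturally S^{q−j}⊗Λ^j for 0 ≤ j ≤ q, and zero otherwise. (The Frobenius twist is trivial over 𝔽_p.) So the second hyper-Ext spectral sequence converges to zero and has only the rows j = 0 and j = q. Hence

$$E^i(S^q)\cong E^{i+q+1}(\Lambda^q)\cong E^{i+2q}(S^q)\qquad(i\in\mathbb Z).$$

These groups vanish for i < 0, and therefore for all i. This is a contradiction. ∎

**(c) ⇒ (a).** Suppose a permutation of prime order p fixes θ ∈ 𝒫(m). If S is the support of one of its p-cycles, that cycle fixes θ|_S. So (c) implies that every stabilizer has order invertible in k.

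By (1), U_r|_Γ is then a direct sum of retracts of tensor powers V^{⊗m}. For m ≤ n, the complex C(V^{⊗m}) is concentrated in degree 0. For m > n, it is contractible by (F1). Restriction to Γ commutes with C and detects vanishing, so Lemma 1 applies.

**(a) ⇒ (b)** is trivial.

**(b) ⇒ (c).** Suppose p is not invertible in k and a p-cycle fixes θ ∈ 𝒫(p). Put θ₁ = θ and θ_{s+1} = θ(θ_s,…,θ_s). Choose m = p^s > n. The stabilizer K of θ_s contains the s-fold wreath power of C_p, which is a Sylow p-subgroup of Σ_m.

Put F = (V^{⊗m})_K. By (1) and Lemma 1, C(F) has no homology in positive degrees. Also q_nF = 0, since F is a quotient of V^{⊗m}. So C(F) is acyclic.

The values of F are free modules. Thus each value of C(F) is a bounded-below acyclic complex of projectives, and is contractible. It remains acyclic over a residue field of k of characteristic p. By faithful flatness, the corresponding complex over 𝔽_p is acyclic.

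Over 𝔽_p, the transfer makes S^m a retract of (V^{⊗m})_K, because p does not divide [Σ_m:K]. So C(S^m) is acyclic. Since V ∈ Pol_n(Γ), (F2) contradicts Lemma 2.

**Loops.** The operad of unital magmas has free symmetric group actions, so (a) holds for **mag**. Parts (1), (3) and (4) of Theorem A transfer it to **loop**. ∎

## 5. Proof of Theorem C

As in Powell's treatment of groups [P2], we find a projective object whose tensor powers generate. We construct it by a variant of the first Eulerian idempotent, which needs neither associativity nor a Poincaré–Birkhoff–Witt theorem.

The module ∂_mF is the value at (⟨1⟩,…,⟨1⟩) of cr_mF with q₁ applied in each variable. In particular, ∂_m is right exact and commutes with direct sums. We write ∂_S when the variables are indexed by a set S.

**Lemma 3.** *For any k and any F,G ∈ F(T):*

* *(i) The external product is an isomorphism ⊕_{S⊔S′=[m]} ∂_SF ⊗ ∂_{S′}G → ∂_m(F⊗G).*
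* *(ii) ∂_mF ≅ ∂_mq_nF for m ≤ n.*
* *(iii) q_n(F⊗G) ≅ q_n(q_nF⊗G).*

*Proof.* (i) We have cr_m(F⊗G) = ⊕_{S∪S′=[m]} cr_SF ⊗ cr_{S′}G. If i ∈ S∩S′, the summand is, in the variable i, the diagonal of a bireduced functor. So q₁ kills it by (F1). The disjoint pairs give the stated sum.

(ii) It suffices to show ∂_m(Δ*B) = 0 for B multireduced in n+1 variables. The functor cr_m(Δ*B) splits into summands indexed by coverings of [m] by n+1 nonempty subsets. Two of these subsets must overlap, so each summand is killed as in (i).

(iii) The functor ⊥F⊗G is the diagonal of the multireduced functor cr_{n+1}F(X₀,…,X_n)⊗G(X₀). So q_n kills it, and right exactness gives the result. ∎

By (iii), Pol_n(T) is symmetric monoidal under F⊙G = q_n(F⊗G). Put A = q_nU₁. Then A^{⊙m} = q_nU_m represents F ↦ F⟨m⟩ on Pol_n(T).

**Lemma 4.** *Suppose T has a multiplication and n! is invertible. There is a direct summand ι: Q → A such that, for F ∈ Pol_n(T), restriction along ι^{⊙m} identifies Hom(Q^{⊙m},F) with the quotient ∂_mF of F⟨m⟩.*

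*Proof.* Put x⁰ = e and x^{j+1} = x^j·x. Let ψ_j be the endomorphism x ↦ x^j of ⟨1⟩.

If G is reduced of degree ≤ 1, then G⟨2⟩ = G⟨1⟩². The unit laws give G(x↦uv) = G(x↦u) + G(x↦v). So ψ_j acts on G⟨1⟩ as multiplication by j.

For i ≥ 1, the fold map induces a surjection ∂_iF → (γ_iF/γ_{i+1}F)⟨1⟩. It intertwines ψ_j∨…∨ψ_j with ψ_j. Hence ψ_j acts on this layer as j^i. This also holds for i = 0, with 0⁰ = 1.

By Vandermonde's determinant, there are c₀,…,c_n ∈ ℤ[1/n!] with

$$\sum_{j=0}^n c_jj^i=\delta_{i,1}\qquad(0\le i\le n).$$

Let λ = Σc_jF(ψ_j), acting on F⟨1⟩ = F⟨0⟩ ⊕ γ₁F⟨1⟩. It kills F⟨0⟩ and induces the identity on γ₁/γ₂. Also λ^{n−1} kills γ₂F⟨1⟩. It follows that λ^{n+1} = λ^n. So ε = λ^n is a natural idempotent, and

$$\ker\varepsilon=F\langle0\rangle\oplus P_1M(2).\tag{3}$$

By Yoneda, ε is an idempotent of A. Let Q be its image.

The functor F(X₁∨…∨X_m) has degree ≤ n in each variable. Applying ε in each variable gives commuting idempotents ε₁,…,ε_m of F⟨m⟩. Restriction along ι^{⊙m} is surjective, with kernel ker(ε₁⋯ε_m) = Σ ker ε_i. By (3), the quotient by this sum is M(m)/ΣP_iM(m+1). ∎

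The subobject Q does not depend on the multiplication, since it represents the quotient ∂₁ of evaluation at ⟨1⟩.

### Part (1)

The objects Q^{⊙m}, for 0 ≤ m ≤ n, are small projectives. They generate Pol_n(T). Indeed, if F ≠ 0 and d is maximal with M(d) ≠ 0, then ∂_dF = M(d) ≠ 0.

Let 𝓛 be the endomorphism operad of Q:

$$\mathcal L(m)=\mathrm{Hom}(Q^{\odot m},Q)=\partial_mQ.$$

We have 𝓛(0) = 0, because ε vanishes on A⟨0⟩, as Σc_j = 0.

Under Lemma 4, the tensor product of morphisms corresponds to the external product, since this is true for the representables. By Lemma 3(i) and (ii), the canonical functor from Cat𝓛 therefore induces isomorphisms

$$\mathrm{Cat}\,\mathcal L(m,l)\cong\mathrm{Hom}(Q^{\odot m},Q^{\odot l})\qquad(m\le n).$$

By Freyd's theorem, a cocomplete abelian category with a set of small projective generators is the category of contravariant additive functors on those generators. Since Cat𝓛(m,l) = 0 for m < l, functors on the objects 0,…,n are exactly the n-truncated right 𝓛-modules. This proves the equivalence for k-modules.

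Now let 𝒜 be any k-linear abelian category. A functor F: T → 𝒜 has degree ≤ n if and only if every Hom(X,F−) does. Equivalently, the linear extension of F factors through the category with morphism modules (q_nU_r)⟨s⟩; compare [HPV].

That category is opposite to the full subcategory of Pol_n(T) on the q_nU_r. The q_nU_r and the Q^{⊙m} have the same closure under finite sums and retracts, since both are families of small projective generators. So the two families have equivalent categories of contravariant k-linear functors to 𝒜.

### Part (2)

By Theorem A we may assume T = Free(𝒫). Then A is a 𝒫-algebra in Pol_n(T). The diagonal D: A → A⊙A, induced by w ↦ w⊗w, is a morphism of 𝒫-algebras.

Put δ = D − id⊙e − e⊙id. The induced map F⟨2⟩ → F⟨1⟩ has image F⟨0⟩ ⊕ P₁M(2), which is ker ε. By Yoneda, δι = 0 and 1 − ε factors through δ. Thus Q = ker δ.

For θ ∈ k𝒫(m), put θ_Q = θ∘ι^{⊙m}: Q^{⊙m} → A. For m ≤ n, this is the class of θ(x₁−e,…,x_m−e) in ∂_mA = ∂_mU₁.

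By Lemma 3(i), ∂_m(V^{⊗d}) is kΣ_m for d = m and zero otherwise. Since ∂_m depends only on restriction to Γ, the splitting (1) shows that

$$k\mathcal P(m)\longrightarrow\mathrm{Hom}(Q^{\odot m},A),\qquad\theta\mapsto\theta_Q,$$

is an isomorphism for m ≤ n.

For θ ∈ 𝒫(m), the identity Dι = ι⊙e + e⊙ι gives

$$D\theta_Q=\sum_{S\subset[m]}(\theta|_S)_Q\odot(\theta|_{[m]\setminus S})_Q.$$

By Lemma 3(i) and (ii), the terms lie in distinct direct summands k𝒫(S)⊗k𝒫([m]∖S). So for 1 ≤ m ≤ n and θ ∈ k𝒫(m), the map θ_Q lands in ker δ = Q exactly when θ ∈ Prim𝒫(m). The resulting isomorphisms Prim𝒫(m) ≅ 𝓛(m) respect permutations and composition, because A is a 𝒫-algebra.

For 𝒫 = 𝒜s, these are the multilinear primitives of the free associative algebra, which form the Lie operad.

### Part (3)

Suppose a prime p ≤ n is not invertible in k. The operad map 𝒫 → 𝒞om gives a functor T → **ab**, and hence a reduced linear functor V_p⟨r⟩ = 𝔽_p^r on T. Tensoring the Frobenius map with k/p gives an injection in Pol_n(T):

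$$(k/p)\otimes_{\mathbb F_p} V_p\hookrightarrow(k/p)\otimes_{\mathbb F_p} S^p(V_p).$$

The functor ∂₁ takes the source to k/p ≠ 0. It takes the target to zero, since the target is a quotient of a tensor product of p reduced functors. So ∂₁ is not exact. ∎
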